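\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Texas Shoot-Out under Arbitrary Sets of Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We solve the divider's problem in the Texas Shoot-Out for an arbitrary set of priors, removing the band, smoothness and quasiconcavity assumptions from the main theorem of Bauch and Riedel. Hedging is optimal exactly between the smallest and the largest median, even if prices may be randomized. We identify all price functions that can arise, and we determine their exact worst-case efficiency. With independent and identically distributed valuations, the mechanism realizes at least $86.3\%$ of the attainable gains in the Bayesian case. We find the optimal constant for every radius of a total variation ball around the true distribution. For general sets of priors it is $1/2$, so uncertainty can harm efficiency. Finally, a co-owner earns at least as much as chooser as she does as divider, at every profile of valuations and for any degree of risk aversion.
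\end{abstract}

\noindent
{\footnotesize{\it Key words and phrases:} Knightian Uncertainty, Texas Shoot-Out, Partnership Dissolution, Worst-Case Efficiency\\
{\it JEL subject classification: C72, D74, D81, D82}}

\section{Introduction}

Business partners usually agree on how to separate long before they wish to. A common agreement is the \emph{Texas Shoot-Out}. One partner, the divider, names a price for half of the company. The other, the chooser, decides whether to buy or to sell at that price. Since the clause is signed years before it is used, its merits should not depend on the shape of the beliefs the partners will hold by then.

Bauch and Riedel \cite{BR22} study the mechanism when the divider considers a band of distributions for her partner's valuation and maximizes worst-case expected utility. Their main theorem says that she announces half her valuation between the medians of the two bounds of the band, and otherwise acts as a Bayesian facing one of the bounds. It assumes that the bounds are piecewise smooth and that both induce strictly quasiconcave payoffs. This leaves out many multimodal and discrete beliefs, as well as sets of priors that are not bands.

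This article gives the characterization for every set of priors (Theorem \ref{T:price}). It also proves a converse: every function with the properties we list is an optimal price function for some band (Theorem \ref{T:converse}). The list is therefore complete.

Removing the assumptions takes only elementary arguments. The harder question is how inefficient the mechanism can be once they are gone, and we answer it exactly (Theorem \ref{T:eff}). Let valuations be independent draws from an arbitrary distribution $F$. A divider who knows $F$ realizes at least a fraction $0.8633\ldots$ of the attainable gains, and this constant is optimal. If she considers a total variation ball around $F$, the guarantee increases with the radius, and we determine it for every radius. If her set of priors merely contains $F$, the optimal guarantee is $1/2$. The gain in efficiency from uncertainty emphasized in \cite{BR22} thus depends on the form that the uncertainty takes.

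We also strengthen the deterrence result of \cite{BR22}, which compares the two roles in worst-case expectation for risk neutral co-owners. The chooser's role turns out to be at least as good at every profile of valuations. For co-owners with different utilities and priors, this holds if and only if their intervals of medians intersect (Theorem \ref{T:roles}).

The Bayesian analysis of the mechanism is due to McAfee \cite{M92} and the maxmin analysis to Van Essen and Wooders \cite{VW20}. Our comparisons refer to the working paper \cite{BR22}, whose journal version is \cite{BR24}. The hedging interval is a relative of the no-trade interval of Dow and Werlang \cite{DW92}, and our monotonicity argument uses increasing differences as in Topkis \cite{T78}. The efficiency results connect to bilateral trade. There, McAfee \cite{M08} shows that a median price realizes half of the gains when the two distributions agree, which is the idea behind our bound $1/2$. Dobzinski and Shaulker \cite{DS23} show that a take-it-or-leave-it offer by the buyer secures $1-1/e$ of optimal welfare. We borrow their use of equal-profit distributions, and we use Myerson's ironing \cite{M81}. For identical distributions, Kang, Pernice and Vondr\'ak \cite{KPV} find that the best fixed price secures $(2+\sqrt2)/4\approx0.8536$ of optimal welfare. As a by-product, we show that the buyer's offer secures $0.8633\ldots$ in that setting. We know of no earlier sharp efficiency bound for the Texas Shoot-Out, even for a single prior.

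Section \ref{S:model} describes the mechanism and its two classical benchmarks. Section \ref{S:main} treats prices, efficiency, the choice of roles and correlation, in this order. Section \ref{S:concl} concludes. Appendix \ref{A:ineq} proves the inequality behind the efficiency bound, and Appendix \ref{A:proofs} contains the remaining proofs.

\section{The Mechanism and Two Benchmarks}\label{S:model}

Two equal owners have private valuations $x_D,x_C\in X=[x_l,x_h]$ for the whole company. The divider announces a price $p\in\R$. The chooser sells if $x_C<2p$ and buys if $x_C>2p$, which is optimal whatever she believes. The divider then receives $x_D-p$ or $p$, respectively. Her utility $u\colon\R\to\R$ is strictly increasing, concave and differentiable. Throughout, ``increasing'' and ``decreasing'' are meant weakly, and $G(t-)$ is a left limit.

Since beliefs may have atoms, ties matter. We let the divider add a recommendation, which an indifferent chooser follows; this is endogenous tie-breaking in the spirit of \cite{JSSZ}. The divider recommends the action she prefers. With valuation $x$ and belief $G$, her expected utility is
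\begin{equation}\label{E:payoff}
\pi_G(p\mid x)=(1-g)\,u(\max\{p,x-p\})+g\,u(\min\{p,x-p\}),
\end{equation}
where the probability of her worse outcome is $g=G(2p-)$ if $2p\ge x$ and $g=1-G(2p)$ if $2p<x$.

\paragraph{Maxmin and Hedging}
The price $x/2$ yields $u(x/2)$ whatever the chooser does. We call it the \emph{hedging} price. It is the maxmin strategy \cite{VW20}, and it always hands the company to a co-owner who values it most.

\paragraph{Bayesian Equilibrium}
Under hazard rate conditions on a single prior, the divider moves $2p$ from her valuation towards the median \cite{M92}. A chooser whose valuation lies strictly between $x$ and $2p$ then takes the inefficient action.

\section{Equilibrium under Arbitrary Sets of Priors}\label{S:main}

Let $\cG$ be any non-empty set of distribution functions on $X$. As in \cite{GS89}, the divider maximizes $\pi(p\mid x)=\inf_{G\in\cG}\pi_G(p\mid x)$, knowing her valuation. Define distribution functions $G_0\le G_1$ on $X$ by
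\[
G_0(t)=\inf_{G\in\cG}G(t),\qquad G_1(t-)=\sup_{G\in\cG}G(t-).
\]
This is legitimate because the infimum is right-continuous and the supremum is left-continuous. The set $\cG$ is a \emph{band} if it contains all distribution functions between $G_0$ and $G_1$. In any case, \eqref{E:payoff} shows that $\pi=\pi_{G_1}$ for $2p\ge x$ and $\pi=\pi_{G_0}$ for $2p\le x$.\footnote{If $G_1$ has no atom above $x_l$, as in \cite{BR22}, then $\pi$ is the same as under their rule that an indifferent chooser sells.} The extreme medians are
\[
\mu^-=\min\{t:G_1(t)\ge\tfrac12\},\qquad \mu^+=\max\{t:G_0(t-)\le\tfrac12\}.
\]
The interval $I=[\mu^-,\mu^+]$ contains every median of every prior.

\subsection{Optimal Price Announcement}

Let $M(x)$ be the set of maximizers of $\pi(\cdot\mid x)$, and let $M_i(x)$ be that of $\pi_{G_i}(\cdot\mid x)$. A \emph{price rule} is an increasing function $m$ with $m(x)\in M(x)$ on $X$ and $m(x)=x/2$ on $I$. Together with the chooser's response, it forms an interim equilibrium.

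\begin{theorem}\label{T:price}
For every set of priors, $M(x)$ is non-empty and compact, and
\[
\begin{cases}
M(x)=M_1(x)\subseteq(\frac x2,\frac{\mu^-}2] &\text{if } x<\mu^-,\\[2pt]
\frac x2\in M(x) &\text{if } \mu^-\le x\le\mu^+,\\[2pt]
M(x)=M_0(x)\subseteq[\frac{\mu^+}2,\frac x2) &\text{if } \mu^+<x.
\end{cases}
\]
Moreover:
\begin{enumerate}[(i)]
\item The optimal price closest to $x/2$ is a price rule.
\item For every price rule, $|2m(x)-x|$ is bounded away from zero on compact subsets of $X\setminus I$.
\item On $I$, hedging is the only optimum if $u$ is strictly concave or if $G_0$ and $G_1$ have unique medians. Outside $I$, the optimum is unique for all but countably many $x$ if $u$ is affine or strictly concave.
\end{enumerate}
\end{theorem}

Under strict quasiconcavity the maximizers are unique, and we recover Theorem 1 of \cite{BR22}. Without it, prices can jump and pool.

\begin{example}
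Let $X=[0,1]$ and $u=\mathrm{id}$. Let $F$ put masses $0.1$, $0.25$ and $0.65$ on $0$, $\frac12$ and $1$, and let $\cG$ be the total variation ball of radius $0.05$ around $F$. Then $I=\{1\}$. For $x<\frac12$ the payoff has two peaks. They lie at $p=\frac14$ and $p=\frac12$ and exceed $x/2$ by $0.35(\frac12-x)$ and $0.1(1-x)$. The divider announces $\frac14$ for $x<0.3$ and $\frac12$ for all $x>0.3$.
\end{example}

Nothing more can be said about price rules in general, even for a risk neutral divider whose band must contain a given reference distribution.

\begin{theorem}\label{T:converse}
Let $I=[\mu^-,\mu^+]\subseteq X$. Let $m\colon X\to\R$ be increasing, with $x<2m(x)\le\mu^-$ below $I$, $2m(x)=x$ on $I$, and $\mu^+\le2m(x)<x$ above $I$. Suppose that $|2m(x)-x|$ is bounded away from zero on compact subsets of $X\setminus I$. Then there is a band with extreme medians $\mu^\pm$ for which $m$ is a price rule of a risk neutral divider. The band can be chosen to contain any given $F$ with $F(\mu^--)<\frac12<F(\mu^+)$.
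\end{theorem}

An ambiguity averse divider may also wish to randomize. Suppose that she evaluates a lottery $\sigma$ over prices by $\inf_{G\in\cG}\int\pi_G(p\mid x)\,\sigma(dp)$.

\begin{proposition}\label{P:lottery}
An optimal lottery exists. Its value is the infimum of $\max_p\pi_G(p\mid x)$ over all finite mixtures $G$ of priors. Hedging is an optimal lottery if and only if $x\in I$. If $\cG$ is a band, no lottery does better than the prices in $M(x)$.
\end{proposition}

The last claim needs the band. Let $x=0$ and $u=\mathrm{id}$. Let one prior be uniform on $\{1,2\}$ and a second one put masses $\frac14,\frac34$ on $0,2$. The best price yields $\frac14$. Announcing $\frac12$ and $1$ with probabilities $\frac23$ and $\frac13$ yields $\frac13$.

\subsection{Efficiency}

Let $\Gamma$ be the expected valuation of the final owner minus $\frac12\E[x_D+x_C]$. This is the gain over assigning the company by a coin toss. An efficient allocation gains $\Gamma^*=\frac12\E|x_D-x_C|$. To measure uncertainty, we use a class of sets that includes the standard neighborhoods.

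\begin{definition}
Let $\theta\in(0,1]$. We call $\cG$ a \emph{$\theta$-neighborhood} of $F$ if there is an increasing concave $h\colon[0,1]\to[0,1]$ with $h(\theta/2)=\frac12$ and $h(1)=1$ such that
\[
G_1(t-)=h(F(t-))\ \text{ on }(x_l,x_h],\qquad 1-G_0(t)=h(1-F(t))\ \text{ on }[x_l,x_h).
\]
\end{definition}

The Bayesian case $\cG=\{F\}$ has $h=\mathrm{id}$ and $\theta=1$. A total variation or Kolmogorov ball of radius $\delta<\frac12$ has $h(s)=\min\{s+\delta,1\}$ and $\theta=1-2\delta$. An $\epsilon$-contamination with $\epsilon<\frac12$ has $h(s)=\epsilon+(1-\epsilon)s$ and $\theta=(1-2\epsilon)/(1-\epsilon)$. For atomless $F$, the number $\theta$ is the probability that $x_D\notin I$.

For $0<c<k\le1$, put
\[
A=1-c-c\ln\frac kc,\qquad B=1-2ck+c^2,\qquad L=B-(1+c)A,
\]
and define
\begin{equation}\label{E:lambda}
\lambda(\theta)=\sup_{0<c<k\le1}\ \frac{L}{2(1-\theta)A+\theta B}.
\end{equation}
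This function is increasing, and $0.1366<\lambda(1)<0.1367$ (Lemma \ref{L:const}).

\begin{theorem}\label{T:eff}
Let $x_D,x_C$ be independent with an arbitrary common distribution $F$ on $X$, and let the divider use any price rule.
\begin{enumerate}[(i)]
\item If $F\in\cG$, then $\Gamma\ge\frac12\Gamma^*$. The constant is optimal, even for bands.
\item If $\cG$ is a $\theta$-neighborhood of $F$, then
\[
\Gamma\ge\bigl(1-\theta\lambda(\theta)\bigr)\,\Gamma^*.
\]
The constant is optimal for every $\theta\in(0,1]$. It is already optimal for a risk neutral divider and any one $h$ that is affine on $[0,\theta/2]$, as in the three examples above.
\end{enumerate}
\end{theorem}

Numerically, balls of radius $0$, $0.1$ and $0.25$ guarantee about $86\%$, $90\%$ and $94\%$. In contrast, enlarging $\{F\}$ to a suitable band lowers the realized share from above $86\%$ to nearly $50\%$. Such a band is only slightly more pessimistic than $F$ near the median, but much more so in the tails. It drives all dividers to the median price.

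For the by-product mentioned in the introduction, let a buyer and a seller have independent bounded values distributed like $Y\ge0$. Let $F$ be the equal mixture of the law of $-Y$ and a point mass at $0$. A risk neutral Bayesian divider with valuation $-y$ then solves the problem of a buyer with value $y$ who makes a take-it-or-leave-it offer. Also, $\Gamma^*$ and $\Gamma^*-\Gamma$ are one quarter of the optimal welfare and of the welfare loss in that market. So the offer secures $1-\lambda(1)$ of optimal welfare, and the example in the proof shows that this is sharp.

\subsection{Ex-Post and Interim Utility}

Now let co-owner $i\in\{1,2\}$ have her own utility and her own set of priors about her partner. Denote her interval of medians by $I_i$ and her price rule by $m_i$. When both have the same utility $u$, set $\cG$ and rule $m$, the interim utilities of the two roles are
\[
\Phi_D(x)=\pi(m(x)\mid x),\qquad \Phi_C(x)=\inf_{G\in\cG}\int u\bigl(\max\{m(y),x-m(y)\}\bigr)\,G(dy).
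\]

\begin{theorem}\label{T:roles}
\begin{enumerate}[(i)]
\item Co-owner $1$ receives at least as much as chooser as she does as divider, at every profile of valuations, if and only if $I_1\cap I_2\neq\emptyset$.
\item In the symmetric case, $\Phi_C\ge\Phi_D$. Suppose also that $G_1$ is continuous at $\mu^-$ or $\mu^-=x_l$, and that $G_0$ is continuous at $\mu^+$ or $\mu^+=x_h$. Then $\Phi_C(x)=\Phi_D(x)$ if and only if the point mass at $x$ lies in the weak closure of $\cG$.
\end{enumerate}
\end{theorem}

A single shared prior suffices for the condition in (i). Part (ii) contains Theorem 2 of \cite{BR22}, which assumes risk neutrality and a smooth band.

\subsection{Correlation}

The displayed formula in Theorem \ref{T:price} holds valuation by valuation, so it remains valid when the set of priors depends on $x_D$. A sharp efficiency guarantee survives as well.

\begin{proposition}\label{P:corr}
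Let $(x_D,x_C)$ have any joint distribution on $X^2$. Suppose that each type of divider announces an optimal price against a $\theta$-neighborhood of the conditional distribution of $x_C$, and hedges whenever this is optimal. Then
\[
\Gamma\ge\frac{1-\nu}{1+\nu}\,\Gamma^*,\qquad\text{where }\ \nu e^{1+\nu}=\frac{\theta}{2-\theta}.
\]
The constant is optimal for every $\theta$. For $\theta=1$ it is about $0.564$.
\end{proposition}

\section{Conclusion}\label{S:concl}

The hedging interval, the existence of increasing price rules and the advantage of the chooser need no regularity of beliefs. Efficiency is more sensitive. Uncertainty that distorts probabilities concavely improves the worst case by an amount that we have computed exactly, whereas general uncertainty can cost half of the attainable gains. We have not determined the optimal constants for horizontal shifts of a distribution, the leading example in \cite{BR22}, or for unequal shares.

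\appendix

\section{An Inequality for Increasing Functions}\label{A:ineq}

Fix $\theta\in(0,1]$ and write
\[
\lambda=\lambda(\theta),\qquad \eta=\lambda\theta,\qquad \beta=1-\eta,\qquad z=1-2\lambda.
\]
We use the notation $r_+=\max\{r,0\}$ and the functions
\begin{align*}
\omega(q)&=2\lambda\int_q^1(1-\theta+\theta y)\,dy=(1-q)\bigl(1-z-\eta(1-q)\bigr),\\
H_R(v)&=(1-v)(v-R)-\omega(v)=(1-v)\bigl(z-R-\beta(1-v)\bigr).
\end{align*}
The concave parabola $H_R$ takes its maximum $(z-R)^2/(4\beta)$ at $Q_R=1-(z-R)/(2\beta)$. Put
\[
K_c(R)=2\beta\int_R^1(Q_c-q)_+\Bigl(1-\frac Rq\Bigr)dq .
\]
The extremal functions are $a_{c,k}(q)=(1-c/q)_+$ for $q\le k$ and $a_{c,k}(q)=1$ for $q>k$. For $a=a_{c,k}$, direct integration gives
\begin{equation}\label{E:ABL}
\begin{gathered}
A=\int_0^1a(q)\,dq,\qquad B=\int_0^12q\,a(q)\,dq=\int(1-v^2)\,da(v),\\
L=\iint_{c<y<q<1}\bigl(a(q)-a(y)\bigr)\,dy\,dq=\int(1-v)(v-c)\,da(v).
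\end{gathered}
\end{equation}

\begin{lemma}\label{L:const}
The function $\lambda(\cdot)$ is increasing and $0.1366<\lambda(1)<0.1367$. For every $\theta$,
\begin{gather}
0.86\le\beta\le1,\qquad 0.72\le z\le\tfrac13+0.458\beta,\qquad 1-z\ge0.2086+0.458\eta,\label{E:range}\\
4\beta K_c(c)\ge(z-c)^2\qquad\text{for }0<c<z.\label{E:tight}
\end{gather}
\end{lemma}

\begin{proof}
Monotonicity follows from $B\le2A$. Let $l\in\{0.1366,0.1367\}$. For $c\ge1-2l$ we have $L\le lB$ by \eqref{E:ABL}, because $v-c\le\frac{1-c}2(1+v)$. For $c\le1-2l$, the expression $L-lB$ is largest at $k=(1+c)/(2-2l)$. There it equals $c(1+c)f(k/c)$, where
\[
f(r)=\ln r+\frac1r-2l(1-l)r-1+2l .
\]
The ratio $k/c$ ranges over $[1/(1-2l),\infty)$, and $f\le0$ at the left endpoint by the first case. The function $f$ decreases, then increases, then decreases. Its local maximum is at $1/r=\frac12\bigl(1-\sqrt{1-8l(1-l)}\bigr)$, which lies in the range, and has the value $\ln r+2/r-2(1-l)$. This value exceeds $4\cdot10^{-5}$ for $l=0.1366$ and is below $-10^{-4}$ for $l=0.1367$. The bounds on $\lambda(1)$ follow, and with them $\beta\ge0.86$ and $z\ge0.72$.

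The inequality $L\le\lambda(2(1-\theta)A+\theta B)$ rearranges to $z\le c+\beta(2-B/A)$. For $c=\frac13$ and $k=0.77$ we have $A=0.38758\ldots$ and $B=0.59777\ldots$, so $2-B/A<0.458$. This gives the rest of \eqref{E:range}.

For $a=a_{c,Q_c}$, the same inequality reads
\[
0\ge\int H_c\,da=\frac{(z-c)^2}{4\beta}-\beta\int(Q_c-v)^2\,da(v).
\]
Integrating by parts, the subtracted term equals $K_c(c)$.
\end{proof}

The next lemma extends \eqref{E:tight} from $R=c$ to larger $R$. Put $\bar c=4\beta/7$.

\begin{lemma}\label{L:scalar}
Let $0<c\le\bar c$ and $c\le R<z$. Put
\[
N=z-R,\qquad \chi=\max\Bigl\{N,\frac15+\frac N2\Bigr\},\qquad t=\ln\frac{\min\{R,\bar c\}}c .
\]
Then $(N-t\chi)_+^2\le4\beta K_c(R)$.
\end{lemma}

\begin{proof}
We may assume $\tilde t:=t\chi/N<1$, so that $t\le\tilde t<1$. Write $Q=Q_c$ and $K=K_c$. By \eqref{E:range}, $Q\ge1-z/(2\beta)>0.577>\bar c$. For $R<Q$,
\begin{equation}\label{E:K}
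K(R)=2\beta(Q-R)^3\int_0^1\frac{s(1-s)}{(1-s)R+sQ}\,ds .
\end{equation}

\emph{Case $R\le\bar c$.} Let $r_1=(Q-R)/(Q-c)$ and $r_2=N/(z-c)$. By \eqref{E:K}, $RK(R)/(Q-R)^3$ increases in $R$. Also $c/R=e^{-t}\ge1-\tilde t$. With \eqref{E:tight} we get
\[
4\beta K(R)\ge(z-c)^2(1-\tilde t)\,r_1^3 .
\]
It suffices to show $r_1^3\ge r_2^2(1-\tilde t)$. By the AM--GM inequality, this follows from $2(1-r_2)+\tilde t\ge3(1-r_1)$, which we now prove.

The polynomial $N^2-0.57N+0.092$ has no real root. Hence $RN\le(0.8-N)N\le0.46\chi$. Using $t\ge2(R-c)/(R+c)$ and $N\le\chi$, we find $\tilde t\ge(R-c)/n_0$ with $n_0=0.23+c/2$. By the Cauchy--Schwarz inequality,
\[
2(1-r_2)+\tilde t\ge(R-c)\Bigl(\frac2{z-c}+\frac1{n_0}\Bigr)\ge\frac{9(R-c)}{2(z-c)+n_0}.
\]
It remains to see that $2(z-c)+n_0\le3(Q-c)$. We have
\[
3(Q-c)-2(z-c)=3-z\Bigl(2+\frac3{2\beta}\Bigr)+c\Bigl(\frac3{2\beta}-1\Bigr).
\]
This is at least $n_0$, because $z(2+\frac3{2\beta})\le\frac23+0.687+0.916\beta+\frac1{2\beta}\le2.77$ for $\beta\in[0.86,1]$.

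\emph{Case $R>\bar c$.} Let $n=N-t/5$ and $\gamma=Q-z+t/5$. Then $Q-R=n+\gamma$ and $0<N-t\chi\le(1-t/2)n$. Since $Q=1-\frac z{2\beta}+\frac27e^{-t}$ and $e^{-t}\ge1-t+t^2/3$,
\[
\gamma\ge\frac97-z\Bigl(1+\frac1{2\beta}\Bigr)-\frac3{35}t+\frac2{21}t^2 .
\]
Put $\gamma_0=0.095/\beta^2\in[0.095,0.13]$. By \eqref{E:range},
\[
\frac97-z\Bigl(1+\frac1{2\beta}\Bigr)-\gamma_0\ge0.7233-0.458\beta-\frac1{6\beta}-\frac{0.095}{\beta^2}.
\]
The right side is concave in $\beta$ and positive at $0.86$ and at $1$. As $\frac3{35}\le\gamma_0\le\frac8{21}$, we obtain $\gamma\ge\gamma_0(1-t/2)^2>0$.

By Jensen's inequality, the integral in \eqref{E:K} is at least $1/(3(Q+R))$. Moreover, $(n+\gamma)^3\ge\frac{27}4n^2\gamma$ and $Q+R\le\frac97+\frac z2<1.71$. Therefore
\[
4\beta K(R)\ge\frac{18\beta^2\gamma n^2}{Q+R}\ge(1-t/2)^2n^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:main}
Let $a,\alpha\colon(0,1)\to[0,\infty)$ be increasing and integrable. Suppose that $\bar a\le a\le\alpha$, where $\bar a(q)=\frac1q\int_0^q\alpha$. Then
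\[
\iint_{y<q}\bigl(a(q)-a(y)\bigr)\mathbf 1\{a(q)\le\alpha(y)\}\,dy\,dq\le2\lambda\int_0^1(1-\theta+\theta q)\,a(q)\,dq .
\]
\end{lemma}

\begin{proof}
Define
\[
\rho(y)=\sup\{q:a(q)\le\alpha(y)\},\qquad \ell(y)=\int_y^{\rho(y)}\bigl(a(q)-a(y)\bigr)dq,
\]
and put $\Delta=a-\bar a\ge0$ and $D=\alpha-\bar a\ge0$. The function $\rho$ is increasing with $\rho(y)\ge y$. Also, $D(y)=y\bar a'(y)$ almost everywhere, and by continuity
\begin{equation}\label{E:IC}
\bar a(q)\le\alpha(y)\qquad\text{for }y\le q\le\rho(y).
\end{equation}
We must show that $J:=\int_0^1(\ell+\omega'a)\le0$. Choose $c\in[\frac17,\bar c]$ such that $\rho\le z$ on $(\frac17,c)$ and $\rho>z$ on $(c,\bar c)$. Put $b=\bar a(c)$ and $Q=Q_c$.

\medskip\noindent\emph{Step 1: a pointwise bound below $c$.} Let $\kappa(y)=\omega(y)/y$, which is decreasing. We claim that for $y<c$,
\begin{equation}\label{E:layer}
\ell(y)\le\kappa(y)\bigl(D(y)-\Delta(y)\bigr)+\mathbf 1\{y>\tfrac14\}\int_y^{0.72}\Delta .
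\end{equation}
Since $\ell(y)\le(\rho(y)-y)(D(y)-\Delta(y))$, this is clear if $\rho(y)-y\le\kappa(y)$.

That condition holds for $y\le\frac17$. Indeed, \eqref{E:range} gives $\beta(1-y)\ge z$, which is equivalent to $\kappa(y)\ge1-y$. For larger $y$, write
\[
\kappa(y)=z-1+\frac{\zeta(y)}y,\qquad \zeta(y)=1-z-\eta(1-y)^2 .
\]
By \eqref{E:range}, $\zeta(y)\ge0.2086+\eta\,(0.458-(1-y)^2)$. For $y\le\frac14$ it follows that $\zeta(y)\ge0.2727-0.14(1-y)^2\ge y(1-y)$, so $\kappa(y)\ge z-y$. Hence the condition also holds for $\frac17<y\le\frac14$.

It remains to treat $y>\frac14$ with $\kappa(y)<\rho-y$, where $\rho=\rho(y)\le z$. Put $\sigma=\min\{\rho,0.72\}>y$. The convex function $q\mapsto q(\bar a(q)-\bar a(y))$ vanishes at $y$, and by \eqref{E:IC} it is at most $\sigma D(y)$ at $\sigma$. Using Jensen's inequality,
\[
\int_y^\sigma\bigl(\bar a(q)-\bar a(y)\bigr)dq\le\frac{\sigma D(y)}{\sigma-y}\int_y^\sigma\Bigl(1-\frac yq\Bigr)dq\le\Bigl(\sigma-\frac{2\sigma y}{\sigma+y}\Bigr)D(y).
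\]
Bounding $a(q)$ by $\alpha(y)$ on $(\sigma,\rho)$, we get
\[
\ell(y)\le\Bigl(\rho-\frac{2\sigma y}{\sigma+y}\Bigr)D(y)-(\rho-y)\Delta(y)+\int_y^\sigma\Delta .
\]
The coefficient of $D(y)$ increases in $\rho$, so it is at most $z-1.44y/(0.72+y)$. Thus \eqref{E:layer} follows from
\[
\frac{\zeta(y)}y+\frac{1.44y}{0.72+y}\ge1\qquad\text{on }[\tfrac14,\tfrac47].
\]
To check this, let $f(y)=0.2086/y+1.44y/(0.72+y)$. It decreases on $(0,\frac47]$, because there $(1+0.72/y)^2\ge2.26^2>1.0368/0.2086$. On $[\frac13,\frac47]$ we have $\zeta\ge0.2086$ and $f\ge f(\frac47)>1.002$. On $[\frac14,\frac13]$ we have $\zeta\ge0.2086-0.015$ and $f\ge f(\frac13)>1.08$, and $1.08-4\cdot0.015>1$.

\medskip\noindent\emph{Step 2: integration below $c$.} Integration by parts gives
\[
\int_0^c\kappa D=\int_0^c\omega\bar a'\le\omega(c)b-\int_0^c\omega'\bar a .
\]
So \eqref{E:layer} implies
\[
\int_0^c(\ell+\omega'a)\le\omega(c)b+\int_0^c\bigl[\omega'(q)-\kappa(q)+(q-\tfrac14)_+\bigr]\Delta(q)\,dq+(c-\tfrac14)_+\int_c^{0.72}\Delta .
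\]
The bracket is negative. This is clear for $q\le\frac14$. For $\frac14<q\le\bar c$ we have $\kappa(q)\ge\kappa(\frac47)=\frac34(1-z-\frac37\eta)>0.156$, while
\[
q+\omega'(q)\le\bar c+\omega'(\bar c)=\tfrac47+\tfrac27\eta+\tfrac87\eta^2-(1-z)<0.363 .
\]
Hence
\begin{equation}\label{E:low}
\int_0^c(\ell+\omega'a)\le\omega(c)b+(c-\tfrac14)_+\int_c^{0.72}\Delta .
\end{equation}

\medskip\noindent\emph{Step 3: integration above $c$.} On $(c,1)$ we have $\alpha\ge a\ge b$. For $s\ge b$, let
\[
v(s)=c+|\{q>c:a(q)\le s\}|,\qquad R(s)=c+|\{q>c:\alpha(q)\le s\}|,
\]
where $|\cdot|$ is Lebesgue measure. Then $c\le R\le v\le1$. We can write
\[
\ell(y)=\int_y^1\bigl(\min\{a(q),\alpha(y)\}-a(y)\bigr)dq-(1-\rho(y))\bigl(\alpha(y)-a(y)\bigr).
\]
By Fubini's theorem, the first term integrates over $y\in(c,1)$ to $\int_b^\infty(1-v)(v-R)\,ds$. Likewise, $\int_c^1\omega'a=-\omega(c)b-\int_b^\infty\omega(v)\,ds$. We keep the second term only for $y<\bar c$, where $1-\rho<1-z$. Adding \eqref{E:low} gives
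\[
J\le\int_b^\infty H_R(v)\,ds-\int_c^{\bar c}(1-\rho)D+(1-z)\int_c^{\bar c}\Delta+(c-\tfrac14)_+\int_c^{0.72}\Delta .
\]

The total weight on $\Delta(q)$ is at most $\psi(q):=2\beta(Q-q)_+=(2\beta(1-q)-z+c)_+$. For $q\le0.72$ we have $\psi(q)\ge(c-\frac14)_+$, since $0.56\beta-z\ge0.102\beta-\frac13>-\frac14$. For $q\le\bar c$ we even have $\psi(q)\ge1-z+c-\frac17$, since $2\beta(1-\bar c)\ge\frac67$. From $\Delta(q)=a(q)-b-\frac1q\int_c^q(\alpha-b)$ we get
\[
\int_c^1\psi\Delta=\int_b^\infty\bigl[\beta(Q-v)_+^2-K_c(R)\bigr]ds .
\]

Next, \eqref{E:IC} says that $\int_0^{\rho(y)}(\alpha(q)-\alpha(y))\,dq\le0$. For $y>c$ this gives
\[
yD(y)\ge\int_y^{\rho(y)}\bigl(\alpha(q)-\alpha(y)\bigr)dq=\int_{\alpha(y)}^\infty\bigl(\rho(y)-R(s)\bigr)_+\,ds .
\]
Note that $c<y<R(s)$ implies $\alpha(y)\le s$, and hence also $\rho(y)\le v(s)$. Altogether, $J\le\int_b^\infty E(s)\,ds$ with
\[
E=H_R(v)+\beta(Q-v)_+^2-K_c(R)-\int_c^{\min\{R,\bar c\}}(1-\rho(y))\,(\rho(y)-R)_+\,\frac{dy}y .
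\]

\medskip\noindent\emph{Step 4: $E\le0$.} Fix $s$. As a function of $v$, the sum $H_R(v)+\beta(Q-v)_+^2$ has derivative $2\beta(Q_R-\max\{v,Q\})$, and $Q\le Q_R$. If $R\ge z$, then $Q_R\ge1$. The sum is then at most its value $0$ at $v=1$, and so $E\le0$.

Let $R<z$, and take $N,\chi,t$ from Lemma \ref{L:scalar}. Put $\xi_0=\min\{1-v,N/(2\beta)\}$. By the derivative just computed, the sum is at most $\xi_0(N-\beta\xi_0)$. For $y$ in the range of the last integral, $\xi=1-\rho(y)$ lies in $[\xi_0,1-z]$. We claim that
\[
(1-\rho(y))(\rho(y)-R)=\xi(1-z+N-\xi)\ge\xi_0\chi .
\]
If $\chi=N$, this is clear. Otherwise $N<\frac25$ and $\chi=\frac15+\frac N2<\frac25$. By concavity it suffices to check the two endpoints. At $\xi=\xi_0$, \eqref{E:range} gives
\[
1-z+N-\xi_0\ge1-z+\frac N2-\frac{N\eta}{2\beta}\ge\chi .
\]
At $\xi=1-z$, it gives $(1-z)N\ge2\beta(1-z)\xi_0\ge\frac25\xi_0$. This proves the claim. By Lemma \ref{L:scalar},
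\[
E\le\xi_0(N-t\chi-\beta\xi_0)-K_c(R)\le\frac{(N-t\chi)_+^2}{4\beta}-K_c(R)\le0 .\qedhere
\]
\end{proof}

\section{Proofs}\label{A:proofs}

Given $x$, put $w(d)=u(\frac{x+d}2)-u(\frac x2)$. This function is concave with $w(0)=0$ and $w'(0)>0$. Consider a price with $|2p-x|=d$ under which the worse outcome has probability $g$. Its \emph{gain} over hedging is
\begin{equation}\label{E:gain}
(1-2g)\,w(d)+g\,\bigl(w(d)+w(-d)\bigr).
\end{equation}
Here $w(d)+w(-d)$ is non-positive and decreasing in $d\ge0$. The formula applies on both sides of $x$, so we often treat only valuations below $I$. For a price rule $m$ we write $\tau=2m$.

\begin{proof}[Proof of Theorem \ref{T:price}]
The worst-case probability $g$ is lower semicontinuous in $p$ on either side of $x/2$, and $\pi(\cdot\mid x)$ is continuous at $x/2$. So $\pi(\cdot\mid x)$ is upper semicontinuous. Prices with $2p\notin X$ have $g=1$ and a negative gain. Hence $M(x)$ is non-empty and compact.

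By \eqref{E:gain}, a price with $d>0$ and $g\ge\frac12$ has a non-positive gain. The gain is negative if $g>\frac12$ or if $u$ is strictly concave. Let $x\in I$. Then $g\ge G_1(x)\ge\frac12$ for $2p>x$, and $g\ge1-G_0(x-)\ge\frac12$ for $2p<x$. Thus hedging is optimal. If $G_0$ and $G_1$ have unique medians, then $g>\frac12$ in both cases. This proves the first half of (iii).

Let $x<\mu^-$. The price $(x+d)/2$ gains $(1-2G_1(x))w'(0)d+o(d)$, which is positive for small $d>0$. So optimal prices have $g<\frac12$. Under both $\pi$ and $\pi_{G_1}$, prices with $2p<x$ or $2p>\mu^-$ have $g\ge\frac12$. On the remaining prices the two functions agree. This proves the displayed formula.

For (ii), fix a price with positive gain at $x\notin I$. By continuity in $x$, the optimal gain is bounded away from zero near $x$. It is at most $w(d)$, so $d$ is locally bounded away from zero. Compactness gives (ii).

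Now let $x<x'$ lie on the same side of $I$. Suppose that $p\in M(x)$, $p'\in M(x')$ and $p'<p$. Then $x<x'<2p'<2p$ or $2p'<2p<x<x'$. For all four pairs of price and valuation, the payoff therefore has the form $P(p)u(x-p)+(1-P(p))u(p)$ with the same increasing function $P$. This is $G_1(2p-)$ below $I$ and $G_0(2p)$ above it. By concavity,
\begin{multline*}
\bigl[\pi(p\mid x')-\pi(p'\mid x')\bigr]-\bigl[\pi(p\mid x)-\pi(p'\mid x)\bigr]\\
=P(p)\bigl[u(x'-p)-u(x-p)\bigr]-P(p')\bigl[u(x'-p')-u(x-p')\bigr]\ge0 .
\end{multline*}
By optimality, the first bracket on the left is non-positive and the second is non-negative. So both vanish, which gives $p\in M(x')$, $p'\in M(x)$ and $P(p)=P(p')$. It follows that $\min M$ and $\max M$ are increasing on each side of $I$. With the displayed formula, this proves (i).

If $u$ is affine, indifference between $p$ and $p'$ forces $P(p)=\frac12$, contradicting $g<\frac12$. If $u$ is strictly concave, equality above forces $P(p)=0$, and then $p$ is strictly better than $p'$. In both cases $\max M(x)\le\min M(x')$. The open intervals $(\min M(x),\max M(x))$ are thus disjoint, and only countably many are non-empty.
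\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
Put $G_1=1$ on $[\mu^-,\infty)$. If $\mu^->x_l$, define for $x\in[x_l,\mu^-)$
\[
V(x)=\epsilon\exp\Bigl(-\int_{x_l}^x\frac{ds}{\tau(s)-s}\Bigr),\qquad k(x)=\frac{V(x)}{\tau(x)-x},
\]
with $\epsilon>0$ so small that $k(x_l)\le1-2F(\mu^--)$. The integral is finite by assumption.

For $x<x'$, monotonicity of $\tau$ gives $V(x')\le V(x)\,\frac{\tau(x')-x'}{\tau(x')-x}$, and hence $k(x')\le k(x)$. Since $V'=-k$ almost everywhere, we obtain for all $x,x'\in[x_l,\mu^-)$
\[
V(x)\ge V(x')-k(x')(x-x')=k(x')\bigl(\tau(x')-x\bigr).
\]
For $t\in(x_l,\mu^-]$, let
\[
S(t)=\min\Bigl\{k(x_l),\ \inf_{x_l\le x<t}\frac{V(x)}{t-x}\Bigr\}.
\]
This function is decreasing and left-continuous, and $S(\tau(x))=k(x)$ by the previous inequality. In particular, $S(t)\ge S(\tau(t))>0$ for $t<\mu^-$.

Define $G_1$ below $\mu^-$ by $G_1(t-)=\frac12(1-S(t))$. Then $G_1\ge F$, and the smallest median of $G_1$ is $\mu^-$. A risk neutral divider with $x<\mu^-$ and $2p=t\in(x,\mu^-]$ gains $\frac12(t-x)S(t)\le\frac12V(x)$, with equality at $t=\tau(x)$.

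The mirror construction gives $G_0\le F$ with largest median $\mu^+$. By Theorem \ref{T:price}, $m$ is a price rule for the band between $G_0$ and $G_1$. If no $F$ is given, take the point mass at $\mu^-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lottery}]
Prices with $2p\notin X$ are worse than hedging under every prior and can be discarded. We use Fan's minimax theorem \cite{F53}: if a real function on the product of a compact convex set and a convex set is affine in each variable and upper semicontinuous in the first, then its $\max\inf$ equals its $\inf\max$. Applied to lotteries and finite mixtures of priors, it gives the first two claims.

Hedging is not optimal outside $I$ by Theorem \ref{T:price}. Let $x\in I$ and $\epsilon>0$. Some prior satisfies $G(x+\epsilon)\ge\frac12-\epsilon$, and some prior satisfies $G(x-\epsilon)\le\frac12+\epsilon$. Every distribution function satisfies at least one of these conditions. Both are closed conditions on the segment joining the two priors, so some mixture satisfies both. Against this mixture, \eqref{E:gain} bounds every gain by $\max\{w(\epsilon),2\epsilon w(x_h-x_l)\}$. Now let $\epsilon\to0$.

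Finally, a band contains the distribution function $G$ that equals $G_0$ below $x$ and $G_1$ from $x$ on; it also appears in Lemma 4 of \cite{BR22}. For this prior, $\pi_G(\cdot\mid x)=\pi(\cdot\mid x)$.
\end{proof}

The next lemma reduces risk aversion and $\theta$-neighborhoods to a single inequality.

\begin{lemma}\label{L:cutoff}
Let $\cG$ be a $\theta$-neighborhood of $F$, let $x<\mu^-$, and let $\tau/2\in M(x)$. Then $F(\tau-)<\theta/2$, and
\[
(t-x)\bigl(\theta-2F(t-)\bigr)\le(\tau-x)\bigl(\theta-2F(\tau-)\bigr)\qquad\text{for }x<t\le\tau .
\]
\end{lemma}

\begin{proof}
The first claim follows from $h(F(\tau-))=G_1(\tau-)<\frac12$. For $x<t\le\tau$, put $d=t-x$ and $s=F(t-)$. The first term of \eqref{E:gain} equals
\[
d\,(\theta-2s)\cdot\frac{h(\theta/2)-h(s)}{\theta/2-s}\cdot\frac{w(d)}d .
\]
By concavity, the two quotients are positive and decreasing in $t$. The second term of \eqref{E:gain} is also decreasing in $t$. If the inequality failed at some $t$, the price $t/2$ would thus be strictly better than $\tau/2$.
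\end{proof}

\begin{proof}[Proof of Theorem \ref{T:eff}]
The allocation is inefficient exactly when $x_C$ lies strictly between $x_D$ and $\tau(x_D)$, and the loss is then $|x_C-x_D|$. Let $\mu$ be a median of $F$.

(i) Since $\mu\in I$, a loss requires both valuations to lie strictly on the same side of $\mu$. Therefore
\[
\Gamma^*-\Gamma\le\int_{x_l}^\mu F\,(\tfrac12-F)+\int_\mu^{x_h}(1-F)(F-\tfrac12)\le\frac12\int_{x_l}^{x_h}F(1-F)=\frac12\Gamma^* .
\]
For optimality, let $X=[0,1]$, and let $F$ put masses $\epsilon$, $\frac12-2\epsilon$ and $\frac12+\epsilon$ on $0$, $1-\epsilon^2$ and $1$. By Theorem \ref{T:converse}, $m\equiv\frac12$ is a price rule for a band containing $F$. The loss is $\epsilon/2+O(\epsilon^2)$, while $\Gamma^*=\epsilon+O(\epsilon^2)$.

(ii) Let $\phi(s)=\inf\{t:F(t)>s\}$. Each valuation can be represented as $\phi(s)$ with $s$ uniform on $[0,1)$, and
\begin{equation}\label{E:FB}
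\Gamma^*=\int_0^1(2s-1)\phi(s)\,ds=\int_0^1|1-2s|\,|\phi(s)-\mu|\,ds .
\end{equation}
We label the quantiles $s<\theta/2$ by $q=1-2s/\theta\in(0,1]$ and put $a(q)=\mu-\phi(s)$. The function $a$ is bounded, non-negative, increasing and left-continuous. Let $C$ be the greatest convex minorant of $qa(q)$ on $[0,1]$, and let $\alpha$ be its right derivative. Then $\alpha\ge0$ and $\int_0^q\alpha\le qa(q)$.

For any number $r_0$, the function $j\mapsto j(r_0-a(j))$ is upper semicontinuous on $[0,1]$. At a maximizer, $r_0$ is a subgradient of $C$. Hence:
\begin{equation}\label{E:iron}
\text{if this function has a maximizer in $[0,y]$, where $y<1$, then }\alpha(y)\ge r_0 .
\end{equation}
For $r_0=a(y)$, the function vanishes at $y$ and is non-positive beyond $y$. So $a\le\alpha$, and Lemma \ref{L:main} applies to $a$ and $\alpha$.

Consider a divider with valuation $x<\mu^-$, and let $\tau=\tau(x)$. By Lemma \ref{L:cutoff}, $F(x)\le F(\tau-)<\theta/2$. She therefore has a label $q$, and $r=1-2F(\tau-)/\theta$ is positive. We have $\tau\le\mu-a(r)$. If $j>r$ and $a(j)<a(q)$, then $t=\mu-a(j)$ lies in $(x,\tau)$ and satisfies $\theta-2F(t-)\ge\theta j$. Lemma \ref{L:cutoff} gives
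\[
j\bigl(a(q)-a(j)\bigr)\le r\bigl(a(q)-a(r)\bigr).
\]
This also holds when $a(j)\ge a(q)$, since the right side is positive. By \eqref{E:iron}, $\alpha(y)\ge a(q)$ for $r\le y<1$.

Choosers with valuations in $(x,\tau)$ have labels $y$ with $r\le y<q$. By Lemma \ref{L:main}, the expected loss caused by dividers below $I$ is thus at most
\[
\frac{\theta^2}4\cdot2\lambda\int_0^1(1-\theta+\theta q)\,a(q)\,dq=\theta\lambda\int_0^{\theta/2}(1-2s)\bigl(\mu-\phi(s)\bigr)ds .
\]
Adding the mirror bound and using \eqref{E:FB}, we obtain $\Gamma^*-\Gamma\le\theta\lambda\,\Gamma^*$.

For optimality, let $X=[0,1]$, let $u=\mathrm{id}$, and let $h$ be affine on $[0,\theta/2]$. Let $F$ be the law of a valuation that equals $1$ with probability $1-\theta/2$ and otherwise equals $1-a_{c,k}(q)$ with $q$ uniform. Then $I=\{1\}$. For $0<t\le1$ we have $\theta-2F(t-)\le\theta c/t$, with equality at $t=1$. The gain from $2p=t>x$ is a fixed positive multiple of $(t-x)(\theta-2F(t-))$. It is largest at $t=1$, so $m\equiv\frac12$ is a price rule. By \eqref{E:ABL} and \eqref{E:FB},
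\[
\Gamma^*-\Gamma=\frac{\theta^2}4L,\qquad \Gamma^*=\frac\theta4\bigl(2(1-\theta)A+\theta B\bigr).
\]
By \eqref{E:lambda}, the supremum of their ratio is $\theta\lambda(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:roles}]
(i) Let $x$ and $y$ be the valuations of co-owners $1$ and $2$. As chooser, co-owner $1$ receives $\max\{m_2(y),x-m_2(y)\}\ge x/2$. As divider, she receives more than $x/2$ only if $x<\mu_1^-$ and $y\ge\tau_1(x)$, or in the mirror case. In the first case she receives $m_1(x)$. If the intervals intersect, Theorem \ref{T:price} gives
\[
\tau_2(y)\ge\min\{y,\mu_2^+\}\ge\min\{y,\mu_1^-\}\ge\tau_1(x),
\]
so she receives at least as much as chooser.

Conversely, suppose that $\mu_2^+<\mu_1^-$; the other case is symmetric. Take $y=\mu_1^-$ and $x=\tau_2(y)<y$. As chooser she receives $x/2$. As divider she receives $m_1(x)>x/2$.

(ii) The inequality follows from (i). Under the continuity assumption, $g<\frac12$ implies $\tau(y)<\mu^-$ for $y<\mu^-$, and likewise $\tau(y)>\mu^+$ for $y>\mu^+$.

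Let $x<\mu^-$ and $t=\tau(x)<\mu^-$. If $y\ge t$, the chooser's role pays at least $m(t)$ and the divider's role pays $t/2<m(t)$. If $y<t$, they pay at least $x/2$ and exactly $x-t/2<x/2$. The difference is bounded away from zero, so $\Phi_C(x)>\Phi_D(x)$. The same holds for $x>\mu^+$. For such $x$, the point mass at $x$ is not in the closure of $\cG$, since that would force $G_1(x)=1$ and $G_0(x-)=0$.

Let $x\in I$. Then $\Phi_D(x)=u(x/2)$, and the chooser receives $x/2+|\tau(y)-x|/2$. We have $|\tau(y)-x|\le|y-x|$. Since $\tau$ is increasing and takes the value $x$ only at $x$, the term $|\tau(y)-x|$ is bounded away from zero outside each neighborhood of $x$. So $\Phi_C(x)=u(x/2)$ exactly when some sequence of priors converges weakly to the point mass at $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:corr}]
We condition on $x_D$ and let $F$ be the conditional distribution of $x_C$. Hedging causes no loss. Otherwise, reflect and rescale so that $x_D=0$ and $\tau=1$. Put $c=1-2F(1-)/\theta\in(0,1]$. By Lemma \ref{L:cutoff}, $\theta-2F(t-)\le\theta\min\{1,c/t\}$ on $(0,1]$. The conditional loss is therefore
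\[
\ell=\int_0^1\bigl(F(1-)-F(t)\bigr)dt\le\frac\theta2\,c\ln\frac1c .
\]
The tangent line bound $\ln(1/c)\le\nu+e^{-1-\nu}/c$ gives
\[
\ell\le\frac\nu2(2-\theta+\theta c)=\nu\,\mathbb P(x_C\ge1).
\]
Since $\E|x_C|\ge\ell+\mathbb P(x_C\ge1)$, we get $\ell\le\frac{2\nu}{1+\nu}\cdot\frac12\E|x_C|$. Integrating over $x_D$ proves the bound.

For equality, let $X=[0,1]$, $x_D=0$, $u=\mathrm{id}$ and $c=e^{-1-\nu}$, and let $h$ be affine on $[0,\theta/2]$. Take $F(t)=\frac\theta2(1-c/t)_+$ for $0<t<1$, with the remaining mass at $1$. Then $\tau=1$ is optimal, and each of the inequalities above is an equality.
\end{proof}

\end{document}
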